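# Perfect state transfer crosses no bridge, and distance $d$ costs $\Theta(d^3)$ cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutinho, Juliano and Spier proved that $P_2$ and $P_3$ are the only trees with perfect state transfer. We strengthen this in two directions. First, $P_2$ and $P_3$ are the only connected graphs with perfect state transfer between two vertices separated by a bridge, wherever that bridge lies. Second, perfect state transfer at distance $d$ forces the cyclomatic number to be at least $(d-\sqrt2\pi)^3/24$. The cubic order is optimal: for every $d$ we construct a simple unweighted graph with $O(d^3)$ edges and perfect state transfer at distance $d$. Earlier constructions had exponential size.

## 1. Introduction

Graphs are finite, simple, unweighted and connected. Let $G$ have adjacency matrix $A=\sum_\theta\theta E_\theta$, and put $U(t)=e^{itA}$. There is *perfect state transfer* (PST) between distinct vertices $a,b$ at time $\tau>0$ if $U(\tau)e_a=\gamma e_b$ for some scalar $\gamma$.

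The vertices $a,b$ are *strongly cospectral* if $E_\theta e_a=\pm E_\theta e_b$ for every $\theta$. This is necessary for PST. For such a pair define
$$\Phi^\pm=\{\theta: E_\theta e_a=\pm E_\theta e_b\neq0\},\qquad \delta=\min\{|\theta-\eta|:\theta\in\Phi^+,\ \eta\in\Phi^-\}.$$

### Previous results

**Trees and bridges.** Coutinho, Godsil, Juliano and van Bommel [5] showed that only $P_2$ has PST between the two ends of a bridge. The main theorem of Coutinho, Juliano and Spier [7] excludes PST, outside $P_2$ and $P_3$, when *each* of $a,b$ is incident with a bridge separating them. This settles the case of trees.

Song [11] recently showed that it suffices for *one* of $a,b$ to be incident with such a bridge. He also characterized PST in unicyclic graphs, where the transfer distance is always 2. These results do not cover a bridge that is incident with neither $a$ nor $b$ in a general graph.

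**The cost of distance.** The tree problem was motivated by the search for sparse graphs with PST at a large distance $d$. Coutinho [4] proved that $\Omega(d^3)$ edges are necessary. That bound counts all edges, so it does not say how far from a tree the graph must be.

The smallest known constructions, due to Kay [9], have size exponential in $d$. Coutinho and Guo [6, Section 2] pose two problems: to prove a lower bound on the number of edges with exponent greater than 3 in the diameter, and to find a family of size polynomial in the diameter. Osborne and Houck [10] showed that cubic order is optimal for the weaker notion of *peak* state transfer. They record that no family of polynomial size is known for PST.

### New results

**Theorem 1.** *Let $a,b$ be strongly cospectral vertices of $G$ that are separated by a bridge. If $G$ is neither $P_2$ nor $P_3$, then $\delta<\sqrt2$, and there is no PST between $a$ and $b$.*

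Thus, outside $P_2$ and $P_3$, two vertices with PST are always joined by two edge-disjoint paths.

For a graph with $n$ vertices and $m$ edges, the *cyclomatic number* $\beta=m-n+1$ is the number of edges that must be deleted to leave a spanning tree.

**Theorem 2.** *If $G$ has PST between vertices at distance $d$, then*
$$\beta\ \ge\ \frac{(d-\sqrt2\,\pi)^3}{24}\qquad\text{and}\qquad n\ \ge\ \frac{\lfloor d/4\rfloor^2}{\sqrt2}.$$

**Theorem 3.** *For every $d\geq2$ there is a graph with $O(d^3)$ edges and $O(d^2\log d)$ vertices that has PST at time $\pi/1024$ between two vertices at distance $d$.*

**Corollary.** *As $d\to\infty$, the least cyclomatic number and the least number of edges of a graph with PST at distance $d$ are both $\Theta(d^3)$. The least number of vertices is between $\Omega(d^2)$ and $O(d^2\log d)$.*

The diameter is at least $d$. So Theorem 3 solves the second problem of Coutinho and Guo, and shows that the bound requested in the first is false. We have not optimized the constants.

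## 2. A commutator estimate

Suppose $U(\tau)e_a=\gamma e_b$. Then $e^{i\tau\theta}E_\theta e_a=\gamma E_\theta e_b$. The vectors $E_\theta e_a$ and $E_\theta e_b$ are real, so $a,b$ are strongly cospectral and
$$e^{i\tau(\theta-\eta)}=-1\qquad(\theta\in\Phi^+,\ \eta\in\Phi^-).\tag{1}$$
We use one nontrivial result on PST from the literature.

**Fact** ([8, Theorem 14], restated as [7, Theorem 3]). *If PST occurs in a graph, then its minimum time is at most $\pi/\sqrt2$.*

Hence the minimum transfer time $\tau$ satisfies
$$\delta\ge\pi/\tau\ge\sqrt2.\tag{2}$$

For the rest of this section, $a,b$ are strongly cospectral and $E^\pm=\sum_{\theta\in\Phi^\pm}E_\theta$. We write $\|\cdot\|_{\rm HS}$ for the Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. For a real matrix $C$, put
$$\Gamma(C)=\sum_{\theta\in\Phi^+}\sum_{\eta\in\Phi^-}\frac{E_\theta CE_\eta}{\theta-\eta}.$$
The next lemma adapts standard estimates for the Sylvester equation, of Davis–Kahan and Bhatia–Davis–McIntosh type (see [2, Chapter VII]).

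**Lemma 4.** *Let $C$ be real and skew-symmetric.*

(a) *If $C=AF-FA$, then $\Gamma(C)=E^+FE^-$.*

(b) *We have*
$$\delta^2\|\Gamma(C)\|_{\rm HS}^2\le\|E^+CE^-\|_{\rm HS}^2\le\tfrac12\|C\|_{\rm HS}^2.$$
*Equality on the left forces $E_\theta\Gamma(C)E_\eta=0$ whenever $|\theta-\eta|>\delta$. Equality on the right forces $C=E^+CE^-+E^-CE^+$.*

(c) *If there is PST between $a$ and $b$ at time $\tau$, then $\|\Gamma(C)\|_{\rm op}\le\frac\tau2\|C\|_{\rm op}$.*

*Proof.* Part (a) follows from $E_\theta CE_\eta=(\theta-\eta)E_\theta FE_\eta$.

For (b), the blocks $E_\theta CE_\eta$, over all pairs of eigenvalues of $A$, are mutually orthogonal in the Frobenius inner product and sum to $C$. Also $E^-CE^+=-(E^+CE^-)^T$. Both inequalities and both equality statements follow.

For (c), equation (1) gives $\int_0^\tau e^{it(\theta-\eta)}dt=2i/(\theta-\eta)$. Therefore
$$\Gamma(C)=\frac1{2i}\int_0^\tau E^+U(t)\,C\,U(-t)E^-\,dt,$$
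and the integrand has operator norm at most $\|C\|_{\rm op}$. ∎

Call a pair $(x,y)$ of real vectors a *mirror pair* if $x+y\in\operatorname{im}E^+$ and $x-y\in\operatorname{im}E^-$. The mirror pairs form a vector space containing $(e_a,e_b)$. This space is closed under $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(Ax,Ay)$. Since $\operatorname{im}E^+\perp\operatorname{im}E^-$, any two mirror pairs $(x,y)$ and $(x',y')$ satisfy
$$\langle x,x'\rangle=\langle y,y'\rangle,\qquad\langle x,y'\rangle=\langle y,x'\rangle.\tag{3}$$

Suppose $(x_j,y_j)$, $0\le j\le r$, are mirror pairs whose $2r+2$ vectors are orthonormal. Put $z_j^\pm=(x_j\pm y_j)/\sqrt2$. For every real symmetric $F$,
$$\langle z_j^+,E^+FE^-z_j^-\rangle=\tfrac12\big(\langle x_j,Fx_j\rangle-\langle y_j,Fy_j\rangle\big).\tag{4}$$
The matrices $z_j^+(z_j^-)^T$ are orthonormal, so Bessel's inequality gives, for every real matrix $X$,
$$\|X\|_{\rm HS}^2\ge\sum_j\langle z_j^+,Xz_j^-\rangle^2.\tag{5}$$
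Equality holds only if $X$ lies in their span.

## 3. Bridges: proof of Theorem 1

By (2), it suffices to prove $\delta<\sqrt2$. Let $uv$ be the bridge. Let $V_a\ni a,u$ and $V_b\ni b,v$ be the vertex sets of the two components of $G-uv$. Let $F$ be the coordinate projection onto $V_a$. Then
$$C:=AF-FA=e_ve_u^T-e_ue_v^T,\qquad\|C\|_{\rm HS}^2=2.$$
Put $X=\Gamma(C)=E^+FE^-$ and $(x_0,y_0)=(e_a,e_b)$.

### Case 1: exactly one of $u=a$ and $v=b$ holds

This case also follows from [11], but we include a short proof. By symmetry, assume $u=a$ and $v\ne b$.

We have $E^\pm e_a=z_0^\pm/\sqrt2$. The vector $q^\pm=E^\pm e_v$ is orthogonal to $z_0^\pm$, because $v\notin\{a,b\}$. Hence
$$\|E^+CE^-\|_{\rm HS}^2=\tfrac12\big\|q^+(z_0^-)^T-z_0^+(q^-)^T\big\|_{\rm HS}^2=\tfrac12\big(\|q^+\|^2+\|q^-\|^2\big)\le\tfrac12.$$
By (4) and (5), $\|X\|_{\rm HS}^2\ge\frac14$. Lemma 4(b) gives $\delta^2\le2$.

Suppose $\delta^2=2$. Then equality holds throughout, so $X=\frac12z_0^+(z_0^-)^T$. Thus $E_\theta XE_\eta\ne0$ for all $\theta\in\Phi^+$ and $\eta\in\Phi^-$. By Lemma 4(b), every such pair has $|\theta-\eta|=\sqrt2$.

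Since $a,b$ are nonadjacent, $\langle z_0^\pm,Az_0^\pm\rangle=0$. The spectral radius $\rho>0$ lies in $\Phi^+$ by Perron–Frobenius, so $\Phi^+$ also contains a negative number. Only one real number is equidistant from two distinct real numbers, so $\Phi^-$ is a singleton. Since $\langle z_0^-,Az_0^-\rangle=0$, we get $\Phi^-=\{0\}$, and hence $\rho=\sqrt2$.

But $G$ contains $P_3$, whose spectral radius is $\sqrt2$. A proper subgraph of a connected graph has strictly smaller spectral radius. So $G=P_3$, which is excluded.

### Case 2: both of $u=a$ and $v=b$ hold, or neither does

Put $\varepsilon=1$ if both hold and $\varepsilon=0$ otherwise. Consider the mirror pair
$$x=Ae_a-\varepsilon e_b,\qquad y=Ae_b-\varepsilon e_a.$$
Here $x$ is the indicator vector of the neighbours of $a$ in $V_a$, and $y$ is that of the neighbours of $b$ in $V_b$. They have equal norms by (3), and are nonzero because $G\ne P_2$. Normalize them to obtain $(x_1,y_1)$.

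The vectors $x_0,x_1,y_0,y_1$ are orthonormal, with $Fx_j=x_j$ and $Fy_j=0$. By (4), (5) and Lemma 4(b),
$$\tfrac12\delta^2\le\delta^2\|X\|_{\rm HS}^2\le\|E^+CE^-\|_{\rm HS}^2\le1.$$
Thus $\delta^2\le2$.

Suppose $\delta^2=2$. Then $X=\frac12\sum_{j=0}^1z_j^+(z_j^-)^T$, and
$$C=E^+CE^-+E^-CE^+=AY-YA,\quad\text{where}\quad Y=X+X^T=\tfrac12\sum_{j=0}^1\big(x_jx_j^T-y_jy_j^T\big).$$
So $F-Y$ commutes with $A$.

Let $\mathcal V=\operatorname{span}\{x_0,x_1,y_0,y_1\}$. On $\mathcal V$, the matrix $F-Y$ acts as $\frac12I$. On $\mathcal V^\perp$ it acts as $F$, whose eigenvalues lie in $\{0,1\}$. Thus $\mathcal V$ is an eigenspace of $F-Y$, and is therefore $A$-invariant. So are the planes
$$\mathcal V^\pm=\mathcal V\cap\operatorname{im}E^\pm=\operatorname{span}\{z_0^\pm,z_1^\pm\}=\operatorname{span}\{z_0^\pm,Az_0^\pm\}.$$
Since $z_0^\pm$ generates $\mathcal V^\pm$ under $A$, the spectrum of $A$ on $\mathcal V^\pm$ is exactly $\Phi^\pm$.

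By (3), the matrix of $A$ in the basis $z_0^\pm,z_1^\pm$ is $R\pm S$, where
$$R_{jk}=\langle x_j,Ax_k\rangle,\qquad S_{jk}=\langle x_j,Ay_k\rangle=x_j(u)\,y_k(v).$$
The matrix $S$ is symmetric by (3) and has rank at most one, so it is positive or negative semidefinite. The Cauchy–Schwarz and Bessel inequalities give $|\operatorname{tr}S|\le1$.

Let $\theta_1\ge\theta_2$ and $\eta_1\ge\eta_2$ be the eigenvalues of $R+S$ and $R-S$. By Weyl's monotonicity theorem, $\theta_1-\eta_1$ and $\theta_2-\eta_2$ have the same sign. Their sum is $2\operatorname{tr}S$. Hence $\delta\le1$, a contradiction. ∎

### The hypothesis is sharp

The cycle $C_4$ and Song's infinite unicyclic family [11] have PST across a cut of two edges.

Nor can "bridge" be replaced by "cut vertex". Take vertices $a,b,w$. Add 18 common neighbours of $a$ and $w$, and another 18 common neighbours of $b$ and $w$. Give $w$ a further 23 neighbours, each carrying three leaves.

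Then $A^2(e_a-e_b)=18(e_a-e_b)$, so $e_a-e_b$ is supported on the eigenvalues $\pm3\sqrt2$. On the invariant subspace generated by $e_a+e_b$, the matrix $A$ acts as a weighted path with squared weights $18,36,23,3$. Its characteristic polynomial is $t(t^2-8)(t^2-72)$, with roots $0,\pm2\sqrt2,\pm6\sqrt2$. So $U(\pi/\sqrt2)$ fixes $e_a+e_b$ and negates $e_a-e_b$. This is PST across the cut vertex $w$.

## 4. Lower bounds: proof of Theorem 2

Let $\tau$ be the minimum transfer time between $a$ and $b$.

The vectors $A^je_a$ with $0\le j<d/2$ are linearly independent, since $A^je_a$ is the first of them that is nonzero at distance $j$ from $a$. Gram–Schmidt gives orthonormal vectors $x_j=p_j(A)e_a$ with $\deg p_j=j$. Put $y_j=p_j(A)e_b$. The pairs $(x_j,y_j)$ are mirror pairs, so the $y_j$ are orthonormal by (3).

The vector $x_j$ is supported within distance $j$ of $a$, and $y_k$ within distance $k$ of $b$. These supports are disjoint because $j+k<d$. Hence (4) and (5) apply.

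### The cyclomatic number

Repeatedly delete vertices of degree one other than $a$ and $b$, and call the resulting graph $H$. It has cyclomatic number $\beta$, and $G$ is $H$ with pendant trees attached.

For $w\in V(G)$, let $\bar w$ be the nearest vertex of $H$, and put $f(w)=\operatorname{dist}(a,\bar w)$. Then
$$d-\operatorname{dist}(b,w)\le f(w)\le\operatorname{dist}(a,w).$$
Let $F=\operatorname{diag}(f)$ and $C=AF-FA$. We have $\langle x_j,Fx_j\rangle\le j$ and $\langle y_j,Fy_j\rangle\ge d-j$. By (4) and Lemma 4(a),
$$|\langle z_j^+,\Gamma(C)z_j^-\rangle|\ge d/2-j.\tag{6}$$

The entries $C_{pq}=A_{pq}(f(q)-f(p))$ have absolute value at most 1 and vanish outside the edges of $H$.

Write $t_+=\max(t,0)$. We have $\sum_{w\in V(H)}(\deg_Hw-2)=2\beta-2$, and only $a$ and $b$ can have degree one in $H$. Hence
$$\sum_{w\in V(H)}(\deg_Hw-2)_+\le2\beta.$$
At each $w\in V(H)$, mark $(\deg_Hw-2)_+$ incident edges of $H$. At most $2\beta$ edges are marked, and each vertex meets at most two unmarked edges of $H$.

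Split $C=C_1+C_2$ into its unmarked and marked parts. Both are skew-symmetric. The absolute row and column sums of $C_1$ are at most 2, so $\|C_1\|_{\rm op}\le2$. Also $\|C_2\|_{\rm HS}^2\le4\beta$. Lemma 4 and (2) give
$$\|\Gamma(C_1)\|_{\rm op}\le\tau,\qquad\|\Gamma(C_2)\|_{\rm HS}^2\le 2\beta/\delta^2\le\beta.$$
Apply (5) to $\Gamma(C_2)=\Gamma(C)-\Gamma(C_1)$ and use (6):
$$\beta\ \ge\sum_{0\le j<d/2}\Big(\frac d2-\tau-j\Big)_+^2\ \ge\int_0^\infty\Big(\frac d2-\tau-t\Big)_+^2dt=\frac{(d-2\tau)_+^3}{24}.$$
Since $2\tau\le\sqrt2\,\pi$, the first bound follows.

### The number of vertices

We may assume $r=\lfloor d/4\rfloor\ge1$. Let $n_j$ be the number of vertices at distance $j$ from $a$. Since $\sum_j(n_j+n_{j+1})\le2n$, there is a set $J$ of $r$ indices in $[r,3r)$ with $n_j+n_{j+1}\le2n/r$. For $j\in J$, at most $n^2/r^2$ edges join the distance classes $j$ and $j+1$.

Now take $f(w)=|\{j\in J:j<\operatorname{dist}(a,w)\}|$, and define $F$ and $C$ as before. Then $\frac12\|C\|_{\rm HS}^2\le n^2/r$. Moreover, $f=0$ within distance $r$ of $a$, and $f=r$ within distance $r$ of $b$. Using (4) and (5) for $0\le j\le r$, together with (2) and Lemma 4, we get
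$$2(r+1)\frac{r^2}4\le\delta^2\|\Gamma(C)\|_{\rm HS}^2\le\frac{n^2}r.$$
Thus $n^2\ge r^4/2$. ∎

## 5. The construction: proof of Theorem 3

We build a layered graph with an invariant subspace on which $A$ acts as a multiple of the weighted path of Christandl et al. [3]. Compressing layers while preserving such a subspace is the approach of Kay [9]; see also [6, Section 2.2].

The new ingredient is Lemma 5. It stores the very large norm of each layer vector in entries that are powers of two, and passes from one layer to the next with only $O(d^2)$ edges.

### 5.1 Adding one layer

A *layer* is a finite set $P$ whose vertices have nonnegative integer *levels*. Its *value vector* $x$ has $x(p)=2^i$ when $p$ has level $i$. Let $N_i$ be the number of vertices of level $i$, and let $L$ be the top level. The layer is *$M$-good* if:

- **(G1)** $N_i\ge1$ for $0\le i\le L$;
- **(G2)** $N_i\le M$ for $i<L$;
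- **(G3)** $M\le4^{-L}\|x\|^2<4M$.

By (G2), the levels below $L$ contribute at most $M/3$ to $4^{-L}\|x\|^2$. So an $M$-good layer satisfies
$$\tfrac23M\le N_L<4M,\qquad\sum_{p\in P}x(p)\le5M\,2^L.\tag{7}$$

**Lemma 5.** *Let $W$ be a positive multiple of $2^9$, and let $M\ge64\sqrt W$. Let $P$ be an $M$-good layer with value vector $x$ and top level $L$. Then there are an $M$-good layer $P'$, with value vector $y$ and top level $L'$, and a $P\times P'$ matrix $B$ with entries in $\{0,1,\dots,7\}$, such that*
$$B^Tx=y,\qquad By=Wx,\tag{8}$$
*and*
$$L'\le L+\log_2W,\qquad|P'|\le\tfrac18|P|+14L+5M,\qquad\sum_{p,q}B_{pq}\le7|P|\log_2W+10M\sqrt W.\tag{9}$$

*Proof.* Define integers $L'$ and $T$ by
$$M\le4^{-L'}W\|x\|^2<4M,\qquad4\cdot2^T\le W<8\cdot2^T,$$
and put $s=L'-L$. Comparing with (G3) gives
$$\tfrac12\sqrt W<2^s<2\sqrt W.\tag{10}$$
Since $W\ge2^9$, we have $T\ge7$ and $1\le s\le T$. In particular, the first bound in (9) holds.

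**Step 1: tokens.** For each $p\in P$ we will choose integers $k_0(p),\dots,k_T(p)\in\{0,\dots,7\}$ with
$$\sum_{t=0}^Tk_t(p)2^t=W.\tag{11}$$
If $p$ has level $i$, it then issues $k_t(p)$ *tokens* of *height* $i+t$ for each $t$. All its tokens have *size* $2^i$.

Declare one vertex at each level $i<L$, and $2^s$ vertices at level $L$, to be *flexible*. This is possible by (G1), (7) and (10). The other vertices are *rigid*.

A rigid vertex takes $k_T=\lfloor W/2^T\rfloor$. For $t<T$ it takes $k_t$ to be the binary digit of $W$ in position $t$. In particular, $k_t=0$ for $t<7$.

A flexible vertex starts with $r_T=W$. For $t=T,T-1,\dots,1$ it chooses
$$k_t\in\big\{\lfloor r_t/2^t\rfloor-3,\ \lfloor r_t/2^t\rfloor-2\big\}$$
and sets $r_{t-1}=r_t-k_t2^t$. Finally it takes $k_0=r_0$.

Whatever the choices, induction gives $4\cdot2^t\le r_t<8\cdot2^t$ for all $t$. So (11) holds, and $1\le k_t\le7$ for all $0\le t\le T$. At each step $t\ge1$, a flexible vertex has a free choice between two consecutive integers.

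**Step 2: divisibility.** Put $\kappa_h=2^{\min(h,L')}$. We make the choices so that
$$\text{for every }h,\text{ the total size of the tokens of height }h\text{ is divisible by }\kappa_h.\tag{12}$$
Process the levels $i=0,1,\dots,L$ in order, with the rigid vertices first within each level. We maintain the following invariant: just before level $i$ is processed, the total size at each height $h$ is divisible by $2^{\min(h,i)}$. This is trivial for $i=0$. Tokens from level $i$ have size $2^i$, so issuing them preserves this divisibility.

Let $i<L$. For $t=T,\dots,1$, the flexible vertex of level $i$ chooses the parity of $k_t$ so that the total at height $i+t$ becomes divisible by $2^{i+1}$. Heights $h\le i$ need no correction, and heights above $i+T$ have no tokens yet. This gives the invariant for $i+1$.

At level $L$, the $2^s$ flexible vertices make their choices together, for $t=T,\dots,1$. At step $t$, the sum of their $k_t$ can be any of $2^s+1$ consecutive integers. So the total at height $L+t$, which is a multiple of $2^L$, can be made divisible by $2^{L+s}=2^{L'}$. The total at a height $h\le L$ is already divisible by $2^h$, and there are no tokens above height $L+T$. This proves (12).

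**Step 3: the new layer.** The sizes of the tokens of height $h$ are powers of two, each at most $\kappa_h$. We can therefore partition these tokens into *bins* of total size exactly $\kappa_h$. To do so, fill one bin at a time, taking tokens in nonincreasing order of size. The free space in the current bin is always a multiple of the next token's size, so no bin overflows. By (12), the last bin is full.

For each bin of height $h$, create $2^h/\kappa_h$ vertices of $P'$, all of level $\min(h,L')$. Each has value $\kappa_h$. For each such vertex $q$, let $B_{pq}$ be the number of tokens of $p$ in that bin. A vertex issues at most seven tokens of any one height, so $B_{pq}\le7$.

The entry $(B^Tx)(q)$ is the total size of the bin, which is $\kappa_h=y(q)$. A token of $p$ of height $h$ contributes $(2^h/\kappa_h)\kappa_h=2^h$ to $(By)(p)$. By (11), $(By)(p)=Wx(p)$. This proves (8).

**Step 4: $P'$ is $M$-good.** The flexible vertices issue tokens at every height from $0$ to $L+T$, and $L+T\ge L'$. So $P'$ has top level $L'$ and satisfies (G1).

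By (8), $\|y\|^2=x^TBy=W\|x\|^2$. Thus (G3) holds by the choice of $L'$.

For $h<L'$, the number of new vertices of level $h$ is
$$N'_h=\sum_{t=0}^T\ \sum_{p\text{ of level }h-t}k_t(p)2^{-t}.\tag{13}$$
Each level of $P$ has fewer than $4M$ vertices, and $7\sum_{t\ge7}2^{-t}<\frac18$. So the rigid vertices contribute at most $M/2$ to (13). Each level has at most $2^s$ flexible vertices, so these contribute at most $14\cdot2^s<28\sqrt W<M/2$. This proves (G2).

**Step 5: size.** Sum (13) over $h<L'$. Each rigid vertex contributes at most $\frac18$, and each of the $L+2^s$ flexible vertices contributes at most 14. By (7), the top level of $P'$ has fewer than $4M$ vertices. Hence
$$|P'|\le\tfrac18|P|+14(L+2^s)+4M\le\tfrac18|P|+14L+5M.$$

A token of height $h$ contributes $2^h/\kappa_h\le1+2^{h-L'}$ to $\sum B_{pq}$. There are at most $7(T+1)|P|$ tokens. By (11), (7) and (10),
$$\sum_{p,q}B_{pq}\le7(T+1)|P|+2^{-L'}W\sum_px(p)\le7|P|\log_2W+10M\sqrt W.$$
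This completes the proof of (9). ∎

### 5.2 Even distances

Let $d=2\ell$, and set
$$g=2^9,\qquad W_j=g^2(j+1)(d-j)\quad(0\le j<d),\qquad M=W_0/8=2^{15}d.$$
Each $W_j$ is a multiple of $2^9$, and $64\sqrt{W_j}\le64gd=M$.

Let $P_1$ consist of $M$ vertices of level 0. This layer is $M$-good. For $j=1,\dots,\ell-1$, apply Lemma 5 to $P_j$ with $W=W_j$, obtaining a layer $P_{j+1}$ and a matrix $B_j$.

By the first bound in (9), all top levels are $O(d\log d)$. The second bound gives $|P_{j+1}|\le|P_j|/8+O(d\log d)$, so $|P_j|=O(d\log d)$ uniformly in $j$. By the third bound, the entries of each $B_j$ sum to
$$O(d\log^2d+d^2)=O(d^2).$$

We now turn these matrices into a simple graph. Put $V_0=\{a\}$ and $V_j=P_j\times\mathbb Z_8$ for $1\le j\le\ell$. Join $a$ to all $8M=W_0$ vertices of $V_1$. For $1\le j<\ell$, join $(p,\alpha)\in V_j$ to $(q,\alpha+k)\in V_{j+1}$ for each integer $k$ with $0\le k<(B_j)_{pq}$. No edge is repeated, since $(B_j)_{pq}\le7$.

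Let $v_0=e_a$. For $j\ge1$, let $v_j$ be the vector on $V_j$ that assigns to $(p,\alpha)$ the value of $p$. Let $\widetilde B_j$ be the biadjacency matrix between $V_j$ and $V_{j+1}$. By (8), and directly for $j=0$,
$$\widetilde B_j^Tv_j=v_{j+1},\qquad\widetilde B_jv_{j+1}=W_jv_j\qquad(0\le j<\ell).$$
Hence $\|v_{j+1}\|^2=W_j\|v_j\|^2$. The unit vectors $u_j=v_j/\|v_j\|$ therefore satisfy
$$\widetilde B_j^Tu_j=\sqrt{W_j}\,u_{j+1},\qquad\widetilde B_ju_{j+1}=\sqrt{W_j}\,u_j.\tag{14}$$

Take two copies of this graph and identify their copies of $V_\ell$. Call the result $G_d$. In the second copy, rename $V_j,u_j,a$ as $V_{d-j},u_{d-j},b$. The graph $G_d$ is simple, with $O(d^3)$ edges and $O(d^2\log d)$ vertices.

Edges join only consecutive layers. Each $u_j$ is positive on $V_j$, so (14) shows that every vertex has a neighbour in each adjacent layer. Thus $G_d$ is connected and $\operatorname{dist}(a,b)=d$.

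Extend each $u_j$ by zero to all of $G_d$. Since $W_{d-1-j}=W_j$, equation (14) gives
$$Au_j=g\sqrt{j(d-j+1)}\;u_{j-1}+g\sqrt{(j+1)(d-j)}\;u_{j+1}\qquad(0\le j\le d),$$
where $u_0=e_a$, $u_d=e_b$ and $u_{-1}=u_{d+1}=0$.

This is $g$ times the action of the adjacency matrix of the $d$-cube on the normalized indicator vectors of the distance classes of a vertex. The $d$-cube has PST between antipodal vertices at time $\pi/2$, because its transition matrix is the $d$-th tensor power of that of $P_2$ [3]. Hence $G_d$ has PST from $a$ to $b$ at time $\pi/(2g)=\pi/1024$.

### 5.3 Odd distances

We use one fixed graph with PST between adjacent vertices at time $\pi/\omega$, where $\omega=1024$. It is a join of the kind studied in [1].

Put $k=2\omega-3$ and $N=\frac32\omega^2+2\omega-2$. Since $N$ is even and $2\le k<N$, there is a $k$-regular graph on $N$ vertices. Let $K$ be its join with an edge $a'b'$.

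The vector $e_{a'}-e_{b'}$ is an eigenvector of $K$ with eigenvalue $-1$. The vector $e_{a'}+e_{b'}$ and the indicator vector of the other $N$ vertices span an invariant plane. On that plane the adjacency matrix acts as
$$\begin{pmatrix}1&\sqrt{2N}\\ \sqrt{2N}&k\end{pmatrix},$$
with eigenvalues $-1+3\omega$ and $-1-\omega$. Both differ from $-1$ by odd multiples of $\omega$. So $K$ has PST from $a'$ to $b'$ at time $\pi/\omega$.

For odd $d\ge3$, take the Cartesian product $G_{d-1}\,\square\,K$. Its transition matrix is the tensor product of those of its factors. It therefore has PST at time $\pi/1024$ between $(a,a')$ and $(b,b')$, which are at distance $d$. Since $K$ is fixed, the product has $O(d^3)$ edges and $O(d^2\log d)$ vertices. This proves Theorem 3. ∎

The Corollary follows from Theorems 2 and 3, since $\beta\le m$.
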